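\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\Q}{\mathbb{Q}}

\title[Daisy substitutions with distinct centers]
{Constructing exotic 4-manifolds via daisy substitutions with distinct centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Akhmedov and Monden: for $g\geq 3$ and $2\leq k\leq g+1$, applying $k$ daisy substitutions of type $g-1$ to the word $(c_1c_2\cdots c_{2g+1})^{2g+2}=1$ produces an irreducible symplectic $4$-manifold homeomorphic but not diffeomorphic to $(g^2-g+1)\CP\#(3g^2+3g+3-(g-2)k)\CPb$. If the daisies are given distinct centers, all the letters they need are already in the word, and four copies of $c_1c_2\cdots c_{2g+1}$ are left over. These copies settle the fundamental group and the parity of the intersection form. They also supply a torus on which knot surgery gives infinite families of irreducible symplectic and non-symplectic $4$-manifolds of the same homeomorphism type.
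\end{abstract}

\maketitle

\section{Introduction}

By the work of Donaldson \cite{D} and Gompf \cite{GS}, closed symplectic $4$-manifolds can be described, up to blow-up, by Lefschetz fibrations, and hence by positive words in mapping class groups. A relation between two positive words then becomes a surgery. Endo and Gurtas \cite{EG} identified the surgery given by the lantern relation as a rational blowdown, and Endo, Mark and Van Horn-Morris \cite{EMV} did the same for the daisy relation.

To use such a surgery one must find one side of the relation inside a given monodromy. This was done with lantern relations in genus two in \cite{EG,AP}, and with daisy relations in fiber sums in \cite{EMV}. Akhmedov and Monden \cite{AM} treated the standard hyperelliptic words in every genus $g\geq3$. From the word $(c_1\cdots c_{2g+1})^{2g+2}$ they obtained irreducible exotic symplectic $4$-manifolds, and then infinite families of exotic manifolds \cite[Theorems 31 and 32]{AM}. The daisy relation has a distinguished boundary curve, its center, which occurs with high multiplicity. All their daisies have center $c_{2g+1}$, so a large power of this twist has to be accumulated by an inductive rewriting of the word \cite[Lemma 20 and Theorem 27]{AM}. Baykur, Korkmaz and Simone \cite{BKS} also find configurations for rational blowdown by rewriting hyperelliptic words so as to cluster equal twists.

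The aim of this note is to prove these two theorems of \cite{AM} without accumulating anything (cf.\ Theorems \ref{main} and \ref{family}). We let each of the curves $c_1,c_3,\dots,c_{2g+1}$ be the center of one daisy. Together the $g+1$ daisies then use each of these curves $2g-2$ times, and the word contains each of them $2g+2$ times (cf.\ Theorem \ref{word}). The unused part of the word shortens the rest of the proof as well. It makes simple connectivity immediate, it gives a $(-3)$-sphere that replaces the spin criteria of \cite{St}, and it gives a torus that replaces the fiber sum decomposition and rim tori of \cite[Example 12]{AM}. From \cite{AM} we keep the idea of placing daisies on both halves of the fiber, so that both exceptional sections are destroyed, and the use of the Fintushel--Stern theorem on rational blowdowns to find the basic classes. No result of \cite{AM} is used in the proofs.

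Sections 2 and 3 fix notation and state the standard results that we quote. Section 4 contains three elementary lemmas. The new words are written down in Section 5, and the two theorems are proved in Section 6.

\section{Mapping Class Groups}

Let $\Gamma_g$ be the mapping class group of the closed oriented surface $\Sigma_g$ of genus $g\geq 3$. Inside a word, a curve $c$ stands for the right-handed Dehn twist $t_c$. Two positive words are \emph{Hurwitz equivalent}, written $\sim$, if they are related by moves
\begin{equation}\label{move}
u\cdot v\ \sim\ t_u(v)\cdot u .
\end{equation}
In particular, adjacent disjoint letters may be exchanged.

Regard $\Sigma_g$ as the double cover of $\mathbb{C}\cup\{\infty\}$ branched at $1,2,\dots,2g+2$. Let $c_i$ be the preimage of the segment $[i,i+1]$, and let $q_1,q_2$ be the points over $\infty$. Put
\[
C=c_1c_2\cdots c_{2g+1},\qquad A=c_1c_3\cdots c_{2g+1}.
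\]
The cover is trivial over the complement of $[1,2],[3,4],\dots,[2g+1,2g+2]$. So the disjoint curves $c_1,c_3,\dots,c_{2g+1}$ cut $\Sigma_g$ into two spheres with $g+1$ holes, $P_1\ni q_1$ and $P_2\ni q_2$.

\subsection{The daisy relation}

Let $P$ be a sphere with $p+2$ holes, $p\geq 2$. Choose any boundary curve $\delta_0$, the \emph{center}, and call the others $\delta_1,\dots,\delta_{p+1}$. The \emph{daisy relation of type $p$} \cite{PV,EMV} is
\begin{equation}\label{daisy}
\delta_0^{\,p-1}\delta_1\cdots\delta_{p+1}=x_1\cdots x_{p+1},
\end{equation}
where $x_i\subset P$ is a curve that bounds a pair of pants together with $\delta_0$ and $\delta_i$. For $P\subset\Sigma_g$, a \emph{daisy substitution of type $p$} replaces the left side of \eqref{daisy}, occurring as a block in a word, by the right side. As in \cite{AM}, Hurwitz moves may be made beforehand.

\section{Lefschetz fibrations}

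We use the following facts from \cite[Chapters 8 and 10]{GS}. A positive word equal to $1$ in $\Gamma_g$ determines a Lefschetz fibration $f:X\to S^2$, and Hurwitz moves only change the paths from the base point to the critical values. The manifold $X$ is built from $D^2\times\Sigma_g$ by attaching one $2$-handle along each vanishing cycle, with framing $-1$ relative to the fiber, and then another $D^2\times \Sigma_g$. Hence $\pi_1(X)$ is a quotient of $\pi_1(\Sigma_g)$ in which the vanishing cycles die. The cores of the $2$-handles are the \emph{thimbles}. If $n$ letters of the word bound a planar subsurface of the fiber, then this subsurface and their thimbles form a sphere of square $-n$.

By Gompf's theorem \cite[Theorem 10.2.18]{GS}, $X$ is symplectic. More precisely, there is a closed $2$-form $\eta$, positive on the fibers, such that $\eta+tf^*\omega_{S^2}$ is symplectic for all large $t$.

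\subsection{The hyperelliptic fibration on $Y(g)$}\label{Yg}

Let $W$ be the double cover of $\CP$ branched along a smooth curve of degree $2g+2$, and let $H$ be the pullback of the class of a line. Then $H^2=2$ and $K_W=(g-2)H$ is ample, so $W$ is a minimal surface of general type. A generic pencil of lines lifts to a genus $g$ pencil on $W$ with two base points. Blowing them up gives a Lefschetz fibration on $Y(g)=W\#2\CPb$ with fiber class $F=H-E_1-E_2$.

The braid monodromy of the branch curve is $(\sigma_1\cdots\sigma_{2g+1})^{2g+2}$ \cite{Mo}, so this fibration has monodromy $C^{2g+2}$. The exceptional sphere $E_i$ is the section that appears as $D^2\times\{q_i\}$ in the handle description. Counting singular fibers and using $2e+3\sigma=K_{Y(g)}^2=2(g-2)^2-2$, we get
\begin{equation}\label{esigma}
e(Y(g))=4g^2+2g+6,\qquad \sigma(Y(g))=-2(g+1)^2 .
\end{equation}

\subsection{Seiberg--Witten invariants}

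A \emph{basic class} is a characteristic class with nonzero Seiberg--Witten invariant. A manifold is \emph{irreducible} if in every connected sum decomposition one summand is a homotopy sphere.

\begin{thm}\label{SW}
Let $X$ be a closed simply connected oriented $4$-manifold with $b_2^+>1$.
\begin{enumerate}[\upshape(a)]
\item Every basic class $L$ satisfies $L^2\geq 2e(X)+3\sigma(X)$ \cite{W}. There are no basic classes if $X$ contains a sphere of positive square \cite{FS0}.
\item If $X$ is a minimal surface of general type, the basic classes of $X\#2\CPb$ are $\pm K_X\pm E_1\pm E_2$ \cite{W,FS0}.
\item If $X$ is symplectic, then $K_X$ and $-K_X$ have invariant $\pm1$ \cite{T}.
\item If $X$ has a basic class, and no difference of two basic classes has square $-4$, then $X$ is irreducible (see \cite{KMT,K}).
\end{enumerate}
\end{thm}

Part (d) is the usual criterion. By the vanishing theorem, one summand of a splitting is negative definite. Unless it is a homotopy sphere, Donaldson's theorem gives it a class of square $-1$, and the blow-up formula gives two basic classes that differ by twice this class.

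\subsection{Rational Blowdown}

Let $C_p$ be the linear plumbing of spheres $u_0,u_1,\dots,u_{p-2}$ with squares $-(p+2),-2,\dots,-2$. Its boundary is a lens space that also bounds a rational ball $B_p$. Replacing $C_p\subset X$ by $B_p$ gives the \emph{rational blowdown} $X_p$. This lowers $e$ by $p-1$, raises $\sigma$ by $p-1$, and preserves $b_2^+$.

\begin{thm}[{\cite[Theorem 1.1 and Section 3]{EMV}}]\label{EMV}
Suppose that the left side of \eqref{daisy} is the monodromy of a Lefschetz fibration over a disk $\Delta\subset S^2$. Then $\Delta\times P$, together with the corresponding $2$-handles, is a copy of $C_p$, and the daisy substitution replaces it by $B_p$.
\end{thm}

Here $u_0$ is $P$ capped off with one thimble along each boundary curve, and $u_1,\dots,u_{p-2}$ are formed from consecutive thimbles of $\delta_0$.

\begin{thm}[{\cite[Section 8]{FS1}}]\label{FS}
If $X$ and $X_p$ are simply connected and $b_2^+>1$, then every basic class of $X_p$ agrees on $X\setminus C_p$ with a basic class of $X$.
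\end{thm}

\subsection{Knot Surgery}

Given a torus $T\subset X$ of square zero and a knot $J\subset S^3$, one obtains $X_J$ by replacing a neighborhood of $T$ with $S^1\times(S^3\setminus\nu J)$, gluing the longitude of $J$ to the meridian of $T$.

\begin{thm}[\cite{FS2}]\label{knot}
Suppose that $b_2^+(X)>1$, that $[T]\neq0$, and that $X$ and $X\setminus T$ are simply connected. Then $X_J$ is homeomorphic to $X$, and
\[
SW_{X_J}=SW_X\cdot\Delta_J(e^{2[T]}),
\]
where $\Delta_J$ is the symmetrized Alexander polynomial. If $X$ and $T$ are symplectic and $J$ is fibered, then $X_J$ is symplectic.
\end{thm}

For this form of the theorem, which does not require a cusp neighborhood, see \cite{Fi} and \cite{FS3}.

\section{Lemmas}

All three lemmas are elementary, and the first two are well known. The third is needed only for Theorem \ref{family}.

\begin{lem}\label{sub}
If $V$ is a subsequence of a positive word $U$, then $U\sim R\cdot V$, where $R$ consists of the other letters of $U$, each conjugated by the product of the letters of $V$ that precede it.
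\end{lem}

\begin{proof}
Move the letters of $V$ to the right by \eqref{move}, beginning with the last one.
\end{proof}

\begin{lem}\label{proj}
Let $C_p\subset X$, and let $L\in H^2(X;\Q)$ satisfy $L\cdot u_0=m$ and $L\cdot u_i=0$ for $i\geq1$. Then the orthogonal projection of $L$ to $H_2(C_p;\Q)$ has square $-m^2(p-1)/p^2$.
\end{lem}

\begin{proof}
The class $v=(p-1)u_0+(p-2)u_1+\dots+u_{p-2}$ satisfies $v\cdot u_0=-p^2$ and $v\cdot u_i=0$ for $i\geq1$. So the projection is $-mv/p^2$, and $v^2=-(p-1)p^2$.
\end{proof}

\begin{lem}\label{torus}
Let $f:X\to S^2$ be a genus $g$ Lefschetz fibration, and let $\gamma$ be an embedded circle of regular values whose monodromy is the identity on a neighborhood $N$ of $c_1\cup c_2$. If the torus $T=\gamma\times c_1$ is nonzero in $H_2(X;\mathbb{R})$, then it is symplectic for some symplectic form on $X$.
\end{lem}

\begin{proof}
Collapsing $\Sigma_g$ to a circle by means of a collar of $c_2$ gives a map of degree one on $c_1$. After a homotopy near $c_1$, it becomes a retraction $\Sigma_g\to c_1$ that is constant outside $N$. This retraction is invariant under the monodromy. So, for a thin annulus $U$ around $\gamma$, it gives a retraction $r:f^{-1}(U)\to T$ that sends each fiber into a circle.

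Let $\eta$ be Gompf's form, and write $\eta|_T=\alpha+d\theta$, where $\alpha$ is a constant multiple of an area form. Take a bump function $\chi$ supported in $U$ and equal to $1$ near $\gamma$, and put $\eta'=\eta-d\big((\chi\circ f)\,r^*\theta\big)$. Then $\eta'$ agrees with $\eta$ on every fiber and outside $f^{-1}(U)$. Hence $\eta'+tf^*\omega_{S^2}$ is symplectic for large $t$, and it restricts to $\alpha$ on $T$. If $\alpha\neq0$ we are done. Otherwise $T$ is a homologically essential Lagrangian torus, and a small perturbation of the form makes it symplectic \cite[Lemma 1.6]{G}.
\end{proof}

\section{New words via daisies with distinct centers}

From now on $p=g-1$, so that $P_1$ and $P_2$ have $p+2$ holes. On either of them, the left side of the daisy relation with center $c_{2j-1}$ is, up to the order of its disjoint letters,
\[
D_j=c_{2j-1}^{\,g-3}\cdot A\qquad (j=1,\dots,g+1).
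\]

\begin{thm}\label{word}
There is a positive word $R$, whose first letter is $z=t_{c_1}(c_2)$, such that
\[
C^{2g+2}\ \sim\ R\cdot D_1D_2\cdots D_{g+1}\cdot C^4 .
\]
\end{thm}

\begin{proof}
The letters of odd index in $C^{2g-2}$ form the subsequence $A^{2g-2}$. Lemma \ref{sub} gives $C^{2g-2}\sim R\cdot A^{2g-2}$, with $R$ beginning with $z$. Since the letters of $A$ are disjoint,
\[
D_1\cdots D_{g+1}\sim A^{g-3}A^{g+1}=A^{2g-2}.\qedhere
\]
\end{proof}

\begin{defn}
For $0\leq k\leq g+1$, let $\varrho_k$ be the word obtained from the right side of Theorem \ref{word} by daisy substitutions at $D_1,\dots,D_k$. The substitution at $D_2$ is made on $P_2$, and all the others are made on $P_1$. Let $Y(g,k)$ be the total space of the Lefschetz fibration with monodromy $\varrho_k$.
\end{defn}

Thus $Y(g,0)=Y(g)$. By Theorem \ref{EMV}, $Y(g,k)$ is the rational blowdown of $Y(g)$ along $k$ copies $N_1,\dots,N_k$ of $C_p$ lying over disjoint disks. Note that every $\varrho_k$ begins with $z$ and ends with $C^4$.

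\section{Exotic 4-manifolds}

We can now prove Theorems 31 and 32 of \cite{AM}.

\begin{thm}\label{main}
Let $g\geq3$ and $2\leq k\leq g+1$. The manifold $Y(g,k)$, which is obtained from the Lefschetz fibration with monodromy $(c_1\cdots c_{2g+1})^{2g+2}$ by $k$ daisy substitutions of type $g-1$, is symplectic and irreducible. It is homeomorphic but not diffeomorphic to
\[
M=(g^2-g+1)\CP\#\big(3g^2+3g+3-(g-2)k\big)\CPb .
\]
Its only basic classes are plus and minus its canonical class.
\end{thm}

\begin{proof}
Put $X=Y(g,k)$. It is symplectic by Gompf's theorem.

\smallskip
\emph{Homeomorphism type.} The curves $c_1,\dots,c_{2g}$ normally generate $\pi_1(\Sigma_g)$, and they are letters of the final block $C^4$. So $Y(g,j)$ is simply connected for every $j$, $0\le j\le g+1$. The letter $x_1$ of the first substitution bounds a pair of pants together with two curves of odd index, and these two are also letters of $C^4$. Hence $X$ contains a sphere of square $-3$, and its intersection form is odd. By \eqref{esigma},
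\[
e(X)=4g^2+2g+6-k(g-2),\qquad \sigma(X)=-2(g+1)^2+k(g-2),
\]
and these are the invariants of $M$. An odd indefinite unimodular form is diagonal, so $X$ is homeomorphic to $M$ by Freedman's theorem \cite{Fr}.

\smallskip
\emph{Basic classes.} Let $\bar L$ be a basic class of $X$. Applying Theorem \ref{FS} $k$ times, we find a basic class $L$ of $Y(g)$ that agrees with $\bar L$ outside $N_1\cup\dots\cup N_k$. By Theorem \ref{SW}(b),
\[
L=\epsilon_0(p-1)H+\epsilon_1E_1+\epsilon_2E_2,\qquad \epsilon_i=\pm1,
\]
and so $L^2=2e(Y(g))+3\sigma(Y(g))$. Since $B_p$ is a rational ball, $H^2(X;\Q)$ is the orthogonal complement of the $H_2(N_j;\Q)$ in $H^2(Y(g);\Q)$, and $\bar L$ is the projection of $L$ to this complement. As $H^2(X;\mathbb{Z})$ has no torsion, $L$ determines $\bar L$.

A general fiber misses every $N_j$. The section $E_i$ misses the thimbles and meets $P_1\cup P_2$ only at $q_i\in P_i$. So $F$, $E_1$ and $E_2$ are orthogonal to the $(-2)$-spheres of $N_j$. The sphere $u_0$ of $N_j$ meets exactly one of the two sections, once and positively: it meets $E_2$ if $j=2$, and $E_1$ otherwise. Since $H=F+E_1+E_2$, the value $m_j$ of $L$ on this sphere is
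\[
m_2=\epsilon_0(p-1)+\epsilon_2,\qquad m_j=\epsilon_0(p-1)+\epsilon_1\quad(j\neq2).
\]
In particular $|m_j|\leq p$. Lemma \ref{proj} and Theorem \ref{SW}(a) give
\[
L^2+\frac{p-1}{p^2}\sum_{j=1}^k m_j^2\ =\ \bar L^2\ \geq\ 2e(X)+3\sigma(X)\ =\ L^2+k(p-1).
\]
Hence $|m_j|=p$ for all $j$. Taking $j=1,2$ gives $\epsilon_0=\epsilon_1=\epsilon_2$, so $X$ has at most two basic classes. By Theorem \ref{SW}(c) the classes $\pm K_X$ are basic, and they are distinct because
\[
K_X^2=2(g-2)^2-2+k(g-2)>0 .
\]
So they are the only basic classes.

\smallskip
\emph{Irreducibility.} The difference of these two classes has square $4K_X^2>0$. By Theorem \ref{SW}(d), $X$ is irreducible. Since $M$ is reducible, $X$ is not diffeomorphic to $M$.
\end{proof}

The torus in the next proof is of a familiar kind, swept out by a curve in the fiber over a loop in the base; compare \cite{FS4}.

\begin{thm}\label{family}
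For $g$ and $k$ as in Theorem \ref{main}, there are infinitely many pairwise non-diffeomorphic irreducible symplectic $4$-manifolds homeomorphic to $Y(g,k)$. The same holds with ``non-symplectic'' in place of ``symplectic''.
\end{thm}

\begin{proof}
By Lemma \ref{sub}, $C^4\sim R'\cdot(c_1c_2c_3)^4$ for some positive word $R'$. Let $\Delta$ be a disk containing just the last twelve critical values, with the base point on $\gamma=\partial\Delta$. By the chain relation \cite[Proposition 4.12]{FM}, $(c_1c_2c_3)^4$ is the product of the twists about the two boundary curves of a neighborhood of $c_1\cup c_2\cup c_3$. So the monodromy around $\gamma$ may be taken to be the identity near $c_1\cup c_2$. The torus $T=\gamma\times c_1$ is two-sided in $f^{-1}(\gamma)$, and therefore has square zero in $X=Y(g,k)$.

The curve $z=t_{c_1}(c_2)$ meets $c_1$ transversely in one point. It bounds a thimble lying over the outside of $\Delta$, because it is the first letter of $\varrho_k$. It also bounds a thimble lying over $\Delta$, because $c_1c_2\sim z\,c_1$. The two thimbles form a sphere meeting $T$ transversely in one point. Hence $[T]$ is primitive, and the meridian of $T$ is null-homotopic in $X\setminus T$. It follows that $X\setminus T$ is simply connected. By Lemma \ref{torus} we may take $T$ to be symplectic, and then $K_X\cdot T=0$ by adjunction.

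By Theorems \ref{knot} and \ref{main}, $X_J$ is homeomorphic to $X$ for every knot $J$, and its basic classes are among the distinct classes $\pm K_X+2i[T]$. The invariant of $\pm K_X+2i[T]$ is, up to sign, the coefficient of $t^i$ in $\Delta_J(t)$. The difference of two such classes has square $0$ or $4K_X^2$, so $X_J$ is irreducible by Theorem \ref{SW}(d).

If $J$ is the $(2,2n+1)$ torus knot, $n\ge1$, then $X_J$ is symplectic and has $4n+2$ basic classes. If $J$ is the twist knot with $\Delta_J=nt-(2n-1)+nt^{-1}$, $n\geq2$, then the nonzero invariants of $X_J$ have absolute values $n$ and $2n-1$, so $X_J$ is not symplectic by Theorem \ref{SW}(c). Nor is it symplectic with the other orientation, by Theorem \ref{SW}(a) and (c), since two thimbles of $c_1$ over the interior of $\Delta$ form a $(-2)$-sphere disjoint from $T$. Finally, diffeomorphisms between these manifolds preserve orientation because $\sigma(X)\neq0$. So in each family the Seiberg--Witten invariants distinguish different values of $n$.
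\end{proof}

\begin{rmk}
The statement of \cite[Theorem 31]{AM} does not prescribe the centers of the substitutions. We do not claim that our $Y(g,k)$ is diffeomorphic to the manifold built in the proof given there. We also do not revisit the results of \cite{AM} on the word $(c_1\cdots c_{2g+1}^2\cdots c_1)^2$ and its sections.
\end{rmk}

\begin{rmk}
As in \cite{AM}, the fibration on $Y(g,k)$ is not hyperelliptic for $k\geq1$. A hyperelliptic involution commuting with the monodromy would preserve the three boundary curves of the pair of pants in the proof of Theorem \ref{main}. They are nonseparating, so it would reverse their orientations and exchange their sides. Then $\Sigma_g$ would be a union of two pairs of pants, which is impossible for $g\geq3$.
\end{rmk}

\begin{rmk}
The same count gives \cite[Theorem 28]{AM}, which says that $(c_1\cdots c_{2g})^{4g+2}$ admits $g$ daisy substitutions of type $2g-2$. Cutting $\Sigma_g$ along the letters of $B=c_2c_4\cdots c_{2g}$ leaves a sphere with $2g$ holes, and the daisy with center $c_{2j}$ uses the letters $c_{2j}^{\,2g-4}B^2$. Together the $g$ daisies use $B^{4g-4}$, which is a subsequence of the word, so Lemma \ref{sub} applies.
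\end{rmk}

\end{document}
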